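\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cpl}{\sqsubseteq}

\begin{document}

\title[Subsequences of the Haar system in $L^1$]{Isomorphic types of subspaces of $L^1$ spanned by subsequences of the Haar system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the subsequences of the Haar system span exactly $\aleph_1$ isomorphic types of subspaces of $L^1[0,1]$. These spaces are well-quasi-ordered by complemented embeddability, and each of them is isomorphic to its own $\ell^1$-sum. The largest one is the span of the even levels.
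\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which Banach spaces are spanned by subsequences of the Haar system? In $L^p=L^p[0,1]$, $1<p<\infty$, there are two of them. Let $\cA$ be an infinite collection of dyadic intervals, and let $\limsup(\cA)$ be the set of points covered infinitely often by $\cA$. Gamlen and Gaudet~\cite{GG} showed that the Haar functions $h_I$, $I\in\cA$, span a copy of $\ell^p$ if $\limsup(\cA)$ is a null set, and a copy of $L^p$ if it is not. In the dyadic Hardy space $H^1$ there are three types, by a theorem of M\"uller~\cite{Mu}. Both results use the unconditionality of the Haar system.

Much less is known about the corresponding subspaces
\[
X_\cA=[h_I:I\in\cA]\subset L^1 .
\]
Answering a question of Schechtman and of Dilworth and Kutzarova, Speckhofer~\cite{Sp} recently proved that the span $X_0$ of the even Haar levels is not isomorphic to $L^1$. He also showed that $L^1$ and $X_0$ are the only types that arise when $\cA$ is a union of full levels. Subsequently, Pham~\cite{Ph} extended the non-isomorphism to Sobolev martingale spaces and showed that $X_0$ has the Dunford--Pettis property. Dilworth, Kutzarova, Ostrovskii and Speckhofer~\cite{DKOS} proved that all quotients $L^1/X_\cA$ have cotype~$2$. These quotients are closely related to the Lipschitz-free spaces over diamond graphs (see~\cite{DKO}).

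Here we consider arbitrary subsequences. We determine the number of isomorphic types, and we show that the order between them satisfies a strong finiteness condition.

\begin{thm}\label{thm:main}
Let $\cA$ range over the infinite collections of dyadic intervals.
\begin{enumerate}[\upshape(i)]
\item The spaces $X_\cA$ have exactly $\aleph_1$ isomorphic types.
\item For every sequence $\cA_1,\cA_2,\dots$, there are $m<n$ such that $X_{\cA_m}$ is isomorphic to a complemented subspace of $X_{\cA_n}$.
\item Each $X_\cA$ is isomorphic to $\ell^1(X_\cA)$. Thus, two of these spaces are isomorphic as soon as each is isomorphic to a complemented subspace of the other.
\end{enumerate}
\end{thm}

Part (i) does not depend on the continuum hypothesis. The count is the same as for the spaces $C(K)$ with $K$ countable and compact~\cite{BP}. By (ii), every isomorphic property that passes to complemented subspaces is characterized, among the spaces $X_\cA$, by finitely many excluded complemented subspaces. We also identify the largest type, by a criterion of Gamlen--Gaudet form. Below, $\cD$ is the collection of all dyadic intervals in $[0,1)$, and
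\[
G(\cA)=\limsup(\cA)\cap\limsup(\cD\setminus\cA).
\]

\begin{thm}\label{thm:top}
Every space $X_\cA$ is isomorphic to a complemented subspace of $X_0$. It is isomorphic to $X_0$ if and only if $|G(\cA)|>0$.
\end{thm}

Theorem~\ref{thm:main} is deduced from four propositions in Section~\ref{sec:proof}. If $|G(\cA)|=0$, then, apart from a possible summand $L^1$, the space $X_\cA$ is the kernel of a surjection from $\ell^1$ onto a space $Q(T)$ attached to a binary tree $T$ with two kinds of nodes. This is shown in Section~\ref{sec:reduction}, together with Theorem~\ref{thm:top}. Such trees are well-quasi-ordered by embeddability, by the work of Nash-Williams~\cite{NW}, Laver~\cite{La} and K\v{r}\'{\i}\v{z}~\cite{Kr} (see Section~\ref{sec:bqo}). This alone is not enough, because a copy of one tree in another may carry too little mass to give an embedding of the spaces. The main step, in Section~\ref{sec:profile}, is to measure the copies by a capacity. We show that trees of large capacity give complemented subspaces, while trees of small capacity can be removed by a stopping time decomposition. The well-quasi-order ensures that only finitely many trees have to be removed. The resulting invariant determines the isomorphic type; we do not decide when two different values of it give the same type. The lower bound in (i) is proved in Section~\ref{sec:uncountable}, with the help of Lindenstrauss's subspace of $\ell^1$~\cite{Li}.

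We close the introduction with some notation. Let $\cD^n=\{I\in\cD:|I|=2^{-n}\}$. The left and right halves of $I\in\cD$ are $I^+$ and $I^-$, and $h_I=\chi_{I^+}-\chi_{I^-}$. Square brackets denote closed linear spans, and $\simeq$ denotes isomorphism. All direct sums, finite or countable, are $\ell^1$-sums. We write $X\cpl_C Y$ if there are operators $U\colon X\to Y$ and $V\colon Y\to X$ with $VU=\mathrm{id}_X$ and $\|U\|\|V\|\le C$, and $X\cpl Y$ if this holds for some $C$. Pe{\l}czy\'nski's decomposition method~\cite{Pe} will be used in the following form: if $Y\simeq\ell^1(Y)$, then
\begin{equation}\label{eq:pel}
Y\cpl X\implies X\simeq X\oplus Y,\qquad X\cpl Y\implies Y\simeq X\oplus Y .
\end{equation}
A quasi-order is a \emph{well-quasi-order} if every sequence $(a_n)$ in it satisfies $a_m\le a_n$ for some $m<n$. A \emph{lower set} is a downward closed subset. In a well-quasi-order, the lower sets are well-founded under inclusion. Each of them is a finite union of upward directed lower sets, and each has the form $\{a:o_i\not\le a\text{ for }1\le i\le m\}$ for some $m\ge0$.

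\section{Proof of the main result}\label{sec:proof}

A \emph{marked tree} is a collection $T\subset\cD$ that has a largest member, the root $\rho_T$, and contains the dyadic parent and the sibling of each of its other members. A node $t\in T$ is \emph{inner} if $t^\pm\in T$, and a \emph{leaf} otherwise. Every inner node is marked as either \emph{free} or \emph{balanced}. The free nodes will correspond to the Haar functions in our subsequence. We identify trees that differ by an increasing affine map, and we call the tree with one node \emph{trivial}. Put $T_t=\{s\in T:s\subset t\}$. For $C\subset T$, let $T|C$ be the tree obtained by deleting all nodes that are strictly contained in a member of $C$.

A family $(y_t)_{t\in T}$ in a Banach space is a \emph{$T$-martingale} if
\[
y_t=y_{t^+}=y_{t^-}\quad(t\text{ free}),\qquad y_t=\tfrac12(y_{t^+}+y_{t^-})\quad(t\text{ balanced}).
\]
Let $Q(T)$ be the quotient of $\ell^1(T)$ obtained by imposing these relations on the unit vectors, and let $e_t$ be the image of the unit vector at $t$. Then $\|e_t\|=1$, and every bounded $T$-martingale defines an operator $e_t\mapsto y_t$ on $Q(T)$ of norm $\sup_t\|y_t\|$.

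For a separable Banach space $Y$, choose a bounded linear surjection $q\colon\ell^1\to Y$ and put $\kappa(Y)=\ker q\oplus\ell^1$. It is well known that the type of $\kappa(Y)$ does not depend on $q$ (cf.~\cite{LR}). Indeed, if $q'$ is another surjection, then the lifting property of $\ell^1$ shows that $\{(a,b):qa=q'b\}$ is isomorphic to both $\ker q\oplus\ell^1$ and $\ker q'\oplus\ell^1$. Consequently,
\begin{equation}\label{eq:kappa}
\kappa(Y\oplus Z)\simeq\kappa(Y)\oplus\kappa(Z),\qquad
\kappa(Y\oplus\ell^1)\simeq\kappa(Y),\qquad
\kappa(\ell^1(Y))\simeq\ell^1(\kappa(Y)).
\end{equation}
We write $K(T)=\kappa(Q(T))$.

\begin{pro}\label{pro:reduction}
Let $\cA\subset\cD$ be infinite with $|G(\cA)|=0$. There is an infinite marked tree $T$ such that $X_\cA\simeq K(T)$ if $|\limsup(\cA)|=0$, and $X_\cA\simeq L^1\oplus K(T)$ otherwise.
\end{pro}

Next, we define the invariant. Let $P$ and $T$ be marked trees. A \emph{copy} of $P$ in $T$ is the range of a map $\phi$ from the inner nodes of $P$ to the inner nodes of $T$ that preserves marks and satisfies
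\[
p'\subset p^\sigma\implies\phi(p')\subset\phi(p)^\sigma,\qquad\sigma\in\{+,-\}.
\]
We write $P\preceq T$ if there is such a map. This is a quasi-order, and $T_t\preceq T$ for all $t\in T$.

A real function $u$ on $T$ is \emph{superharmonic} if
\[
u(t)\ge\max\{u(t^+),u(t^-)\}\quad(t\text{ free}),\qquad
u(t)\ge\tfrac12\bigl(u(t^+)+u(t^-)\bigr)\quad(t\text{ balanced}).
\]
If $u$ is superharmonic, then so is $\min\{1,u\}$. For non-trivial $P$, a \emph{$P$-barrier} on $T$ is a superharmonic function $u\colon T\to[0,1]$ that takes the value $1$ somewhere on every copy of $P$ in $T$. The \emph{capacity} of $P$ in $T$ is
\[
w(P,T)=\inf\{u(\rho_T):u\text{ is a $P$-barrier on }T\},
\]
and we put $w(P,T)=1$ if $P$ is trivial. Directly from the definition,
\begin{equation}\label{eq:monotone}
P\preceq P'\implies w(P,T)\ge w(P',T),\qquad\text{and}\qquad w(P,T|C)\le w(P,T).
\end{equation}
The \emph{profile} of an infinite marked tree $T$ is
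\[
\cP(T)=\bigl\{P: w(P,T_t)>\tfrac{15}{16}\text{ for infinitely many pairwise disjoint }t\in T\bigr\}.
\]
It is a lower set by \eqref{eq:monotone}, and it contains the trivial tree.

\begin{pro}\label{pro:profile}
Let $S$ and $T$ be infinite marked trees. Then $Q(T)\oplus\ell^1$ is isomorphic to its own $\ell^1$-sum. If $\cP(S)\subset\cP(T)$, then $Q(S)\cpl Q(T)\oplus\ell^1$.
\end{pro}

\begin{pro}\label{pro:wqo}
The marked trees are well-quasi-ordered by $\preceq$. Their lower sets are well-quasi-ordered by inclusion, and there are at most $\aleph_1$ lower sets.
\end{pro}

\begin{pro}\label{pro:uncountable}
The spaces $X_\cA$ with $|\limsup(\cA)|=0$ have uncountably many isomorphic types.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:top} and Proposition~\ref{pro:reduction}, each $X_\cA$ is isomorphic to a space of one of the three forms
\[
X_0,\qquad K(T),\qquad L^1\oplus K(T),
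\]
where $T$ is infinite. Proposition~\ref{pro:profile} and \eqref{eq:kappa} give $K(T)\simeq\ell^1(K(T))$ and
\begin{equation}\label{eq:order}
\cP(S)\subset\cP(T)\implies K(S)\cpl K(T).
\end{equation}
We have $L^1\simeq\ell^1(L^1)$, and $X_0\simeq\ell^1(X_0)$ by \cite[Proposition~3.2]{Sp}. Together with \eqref{eq:pel}, this proves (iii). In particular, the type of $K(T)$ depends only on the lower set $\cP(T)$. Hence, there are at most $\aleph_1$ types by Proposition~\ref{pro:wqo}, and Proposition~\ref{pro:uncountable} completes the proof of (i). For (ii), pass to a subsequence whose members all have the same one of the three forms, and apply Proposition~\ref{pro:wqo} and \eqref{eq:order}.
\end{proof}

\section{Reduction to marked trees}\label{sec:reduction}

We first relate $X_\cA$ to $K(T)$ when $\cA$ is the set of free nodes of $T$.

\begin{lem}\label{lem:kernel}
Let $T$ be a marked tree with root $[0,1)$ whose set $\cA$ of free nodes is infinite. Assume that almost every point of $\limsup(\cD\setminus\cA)$ lies in a leaf of $T$. Then $X_\cA\simeq K(T)$ if $|\limsup(\cA)|=0$, and $X_\cA\simeq L^1\oplus K(T)$ otherwise.
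\end{lem}

\begin{proof}
Let $L=[\chi_t:t\in T]\subset L^1$. This is the closed span of the constants and the functions $h_t$ with $t$ inner, so it consists of all integrable functions that are constant on each leaf. Since $e_t=\frac12(e_{t^+}+e_{t^-})$ at every inner node, $q(\chi_t/|t|)=e_t$ defines a contraction $q\colon L\to Q(T)$. The identity
\begin{equation}\label{eq:haar}
\frac{\chi_{t^\pm}}{|t^\pm|}=\frac{\chi_t}{|t|}\pm\frac{h_t}{|t|}
\end{equation}
shows that $q$ vanishes on $X_\cA$. It also shows that the cosets of the functions $\chi_t/|t|$ form a $T$-martingale in $L/X_\cA$. This martingale defines an inverse of the induced map $L/X_\cA\to Q(T)$. Thus, $q$ is surjective and $\ker q=X_\cA$.

If $x\notin\limsup(\cD\setminus\cA)$, then there is a largest $I\in\cD$ containing $x$ such that all dyadic $J$ with $x\in J\subset I$ belong to $\cA$. Let $E_I$ be the set of points that lead to $I$ in this way. The sets $E_I$ and the leaves form a countable partition of $[0,1)$, up to a null set. Let $\mathbb{E}$ be the corresponding conditional expectation on $L$. Its kernel $N$ is the $\ell^1$-sum of the spaces of mean-zero functions on the sets $E_I$. Hence, $N=\{0\}$ if $|\limsup(\cA)|=0$, and $N\simeq L^1$ otherwise.

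An interval $J\notin\cA$ that meets $E_I$ strictly contains $I$, so $h_J$ is constant on $E_I$. It follows that $N\subset X_\cA$. Therefore, $q$ maps $\mathbb{E}L$ onto $Q(T)$, and
\[
X_\cA\simeq N\oplus\ker(q|_{\mathbb{E}L}).
\]
Since $\mathbb{E}L$ is isometric to $\ell^1$ or to some $\ell^1_n$, we obtain $X_\cA\oplus\ell^1\simeq N\oplus K(T)$. Finally, either $L^1\cpl X_\cA$, or $X_\cA$ is an infinite-dimensional subspace of $\ell^1$. In both cases $\ell^1\cpl X_\cA$ (see~\cite{Pe}), so $X_\cA\simeq X_\cA\oplus\ell^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:reduction}]
List the maximal members of $\cA$ in order of non-increasing length. Translate them, together with the members of $\cA$ they contain, so that they lie side by side starting at $0$. The translates are again dyadic intervals. Repeat this inside both halves of each translated maximal interval, and so on. The procedure preserves lengths, disjointness and the relations $I\subset J^\pm$. Hence, it preserves the joint distribution of $(h_I)_{I\in\cA}$ and the isometric type of $X_\cA$. Membership in $\limsup(\cA)$ and in $G(\cA)$ depends only on which of the functions $\sum_{I\in\cA\cap\cD^n}|h_I|$ vanish, so the measures of these two sets are preserved as well.

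We may thus assume the following: if $J$ is $[0,1)$ or a half of a member of $\cA$, then the points of $J$ not covered by members of $\cA$ inside $J$ form an interval. Consequently, all but countably many points outside $\limsup(\cA)$ lie in a dyadic interval that contains no member of $\cA$. Let $T$ be the tree whose inner nodes are the dyadic intervals containing a member of $\cA$, and whose free nodes are the members of $\cA$. Since $|G(\cA)|=0$, Lemma~\ref{lem:kernel} applies.
\end{proof}

The next lemma is a version of the Gamlen--Gaudet construction~\cite{GG}. As in \cite[Lemma~3.3]{Sp}, we reproduce the omitted Haar functions as well as the selected ones.

\begin{lem}\label{lem:universal}
Let $\cA,\cB\subset\cD$ with $|G(\cB)|>0$. There are operators $U\colon X_\cA\to X_\cB$ and $V\colon X_\cB\to X_\cA$ with $VU=\mathrm{id}$, $\|U\|\le3$ and $\|V\|\le1$. Given a completely continuous operator $R$ on $X_\cB$, we can also achieve $\|RU\|\le1/2$.
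\end{lem}

\begin{proof}
Write $G=G(\cB)$ and $O_{[0,1)}=[0,1)$. Suppose that $O_I$ is a union of dyadic intervals with $|G\cap O_I|>0$. We choose a collection $\cC_I$ of pairwise disjoint intervals, taken from $\cB$ if $I\in\cA$ and from $\cD\setminus\cB$ otherwise, whose union $B_I$ satisfies
\[
G\cap O_I\subset B_I\subset O_I,\qquad |B_I\setminus G|\le\tfrac14|I||B_I| .
\]
To do so, fix an open set $W\supset G\cap O_I$ of nearly the same measure and a number $\delta>0$. Then take the maximal intervals of the required kind that lie in $W\cap O_I$ and have length at most $\delta$. Put
\[
g_I=\sum_{J\in\cC_I}h_J,\qquad O_{I^\pm}=\{g_I=\pm1\}.
\]
Then $|G\cap O_{I^\pm}|\ge|B_I|/4>0$, so the recursion continues. As $\delta\to0$, the function $g_I$ tends to zero weakly, while $|B_I|\ge|G\cap O_I|$. We may therefore assume that $\|Rg_I\|\le|I|^2|B_I|/4$ for $I\in\cA$.

Let $u_I=\chi_{B_I}/|B_I|$. Since $O_{I^\pm}\setminus B_{I^\pm}\subset B_I\setminus G$, we have
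\[
\Bigl\|u_I\pm\frac{g_I}{|B_I|}-u_{I^\pm}\Bigr\|_{L^1}
=\frac{2|O_{I^\pm}\setminus B_{I^\pm}|}{|O_{I^\pm}|}\le|I| .
\]
Define $U\chi_{[0,1)}=u_{[0,1)}$ and $U(h_I/|I|)=g_I/|B_I|$. By \eqref{eq:haar}, $\|U(\chi_I/|I|)-u_I\|_{L^1}\le2$ for all $I$. Thus, $U$ extends to $L^1$ with norm at most $3$, and $U(X_\cA)\subset X_\cB$. The functionals $f\mapsto\int fh_I$ have norm one, so $\|RU|_{X_\cA}\|\le\sum_I|I|^2/4=1/2$.

Now put
\[
Vf=\int f+\sum_{I\in\cD}\Bigl(\int fg_I\Bigr)\frac{h_I}{|I|}.
\]
For fixed $x$ and $n$, the function $1+\sum_{|I|\ge2^{-n}}g_I(x)h_I/|I|$ has the form $\chi_J/|J|$, again by \eqref{eq:haar}. Hence, the corresponding partial sums of $V$ are contractions on $L^1$. The functions $g_I$ are orthogonal and $\|g_I\|_{L^2}^2=|B_I|\le|I|$, so the series converges for $f\in L^2$. Therefore, $V$ is a contraction on $L^1$. Clearly, $VUh_I=h_I$. If $f\in X_\cB$, then $\int f=0$ and $\int fg_I=0$ for $I\notin\cA$, so $Vf\in X_\cA$.
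\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Lemma~\ref{lem:universal} gives $X_\cA\cpl X_0$ for every $\cA$. If $|G(\cA)|>0$, it also gives $X_0\cpl X_\cA$. Since $X_0\simeq\ell^1(X_0)$, the two spaces are then isomorphic.

Suppose that $|G(\cA)|=0$ and $X_\cA\simeq X_0$. By Proposition~\ref{pro:reduction}, $\mathrm{id}_{X_0}=R_1+R_2$, where $R_1$ factors through $L^1$ and $R_2$ through a subspace of $\ell^1$. As $R_2$ is completely continuous, Lemma~\ref{lem:universal} yields operators $U,V$ on $X_0$ with $\|\mathrm{id}-VR_1U\|\le1/2$. Thus, $X_0\cpl L^1$. By Grothendieck's theorem, every operator from $X_0$ into $\ell^2$ is then $2$-summing. This contradicts \cite[Section~2]{Sp}, where such an operator is constructed that is not $2$-summing.
\end{proof}

\section{The profile determines $Q(T)\oplus\ell^1$}\label{sec:profile}

We begin with two ways of cutting a tree. A single cut is always possible.

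\begin{lem}\label{lem:cut}
Let $C$ be a set of pairwise disjoint nodes of $T$. Then $Q(T)\oplus\ell^1(C)$ is $6$-isomorphic to $Q(T|C)\oplus\bigoplus_{c\in C}Q(T_c)$.
\end{lem}

\begin{proof}
Denote the generators of $Q(T|C)$, $Q(T_c)$ and $\ell^1(C)$ by $e'_t$, $e^c_t$ and $\delta_c$. The assignments $e'_t\mapsto e_t$ and $e^c_t\mapsto e_t+\delta_c$ define an operator of norm at most $2$. Its inverse has norm at most $3$ and is given by
\[
e_t\mapsto e'_t\quad(t\in T|C),\qquad
e_t\mapsto e'_c+e^c_t-e^c_c\quad(t\in T_c),\qquad
\delta_c\mapsto e^c_c-e'_c .\qedhere
\]
\end{proof}

Infinitely many successive cuts are possible if each of them has capacity at most $\theta<1$.

\begin{lem}\label{lem:stopping}
Let $0<\theta<1$. For each $r\in T$, let $u_r\colon T_r\to[0,1]$ be superharmonic with $u_r(r)\le\theta$, and put $P^r=T_r|\{u_r=1\}$. Then
\[
Q(T)\cpl_{1+2/(1-\theta)}\bigoplus_{r\in T}Q(P^r).
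\]
\end{lem}

\begin{proof}
Call the maximal nodes of $\{u_r=1\}$ the successors of $r$. They are leaves of $P^r$, strictly contained in $r$. Let $R$ be the smallest set that contains $\rho_T$ and is closed under taking successors. The trees $P^r$, $r\in R$, cover $T$, and every inner node of $T$ is inner in one of them. Two of them meet only when the root of one is a successor of the root of the other, and then only in that node.

Put $v_r=(1-u_r)/(1-\theta)$, so that $v_r(r)\ge1$. There is a scalar $P^r$-martingale $(m^r_t)$ with $m^r_r=1$ and $0\le m^r_t\le v_r(t)$, which we construct from the root downwards. At a free node $t$, we have $v_r(t^\pm)\ge v_r(t)$, and we keep the value. At a balanced node, we have $m^r_t\le\frac12(v_r(t^+)+v_r(t^-))$, and we put $m^r_{t^\pm}=\lambda v_r(t^\pm)$ for a suitable $\lambda\in[0,1]$. Note that $m^r$ vanishes at the successors of $r$.

Let $e^r_t$ denote the generators of $Q(P^r)$. Put $d_{\rho_T}=0$, and $d_r=e^{r'}_r-e^r_r$ if $r$ is a successor of $r'\in R$. Define
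\[
y_t=e^r_t+m^r_td_r,\qquad r\in R,\ t\in P^r .
\]
If $t$ is a successor of $r$, then the formulas in $P^r$ and in $P^t$ both give $e^r_t$. Thus, $(y_t)$ is a well-defined $T$-martingale, bounded by $1+2/(1-\theta)$. The contraction $e^r_t\mapsto e_t$ annihilates every $d_r$, so it maps $y_t$ to $e_t$.
\end{proof}

We now show that large capacity produces complemented subspaces. A finite set $M\subset T_t$ of pairwise disjoint nodes is \emph{$t$-admissible} if no free node has members of $M$ in both of its halves. For $s\in T_t$, put $\omega_t(s)=2^{-k}$, where $k$ is the number of balanced nodes $b$ with $s\subsetneq b\subset t$. Think of a walk from $t$ that is steered at free nodes and follows a coin toss at balanced nodes. If it is steered towards $M$, it arrives at $s\in M$ with probability $\omega_t(s)$. Every $t$-admissible set satisfies
\begin{equation}\label{eq:admissible}
\Bigl\|e_t-\sum_{s\in M}\omega_t(s)e_s\Bigr\|\le1-\sum_{s\in M}\omega_t(s).
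\end{equation}
This is clear for $M=\emptyset$ and $M=\{t\}$. The general case follows by induction on the depth of $M$: if $t$ is free, pass to the half containing $M$, and if $t$ is balanced, average over the two halves.

Let $P$ be another marked tree, and write $w_p(t)=w(P_p,T_t)$. An inner node $s\in T$ \emph{matches} an inner node $p\in P$ if they have the same mark. In this case, put
\[
\Phi_p(s)=\begin{cases}
\min\{w_{p^+}(s^+),w_{p^-}(s^-)\},&p\text{ free},\\
\frac12\bigl(w_{p^+}(s^+)+w_{p^-}(s^-)\bigr),&p\text{ balanced}.
\end{cases}
\]

\begin{lem}\label{lem:matching}
For every inner node $p\in P$ and every $t\in T$,
\[
w_p(t)\le\sup_M\sum_{s\in M}\omega_t(s)\Phi_p(s),
\]
where $M$ ranges over the $t$-admissible sets of nodes matching $p$.
\end{lem}

\begin{proof}
Denote the supremum by $v(t)$. We have $v(s)\ge\Phi_p(s)$ at matching nodes. Moreover, $v$ is superharmonic: at a free node we may use an admissible set from either half, and at a balanced node we may use the union of two such sets. Assume without loss of generality that $p=\rho_P$ and $t=\rho_T$, and fix $\eps>0$. We construct a $P$-barrier $u$ with $u(t)\le v(t)+\eps$.

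For each matching node $s$, we declare some of its halves to be \emph{guarded}. If $p$ is balanced, both halves are guarded. If $p$ is free, we guard one half at which the minimum in $\Phi_p(s)$ is attained. Let $\Gamma$ be the set of maximal guarded nodes. For $g=s^\sigma\in\Gamma$, choose a $P_{p^\sigma}$-barrier $u_g$ on $T_g$ with
\[
u_g(g)\le w_{p^\sigma}(g)+\eps ;
\]
if $P_{p^\sigma}$ is trivial, take $u_g=1$ instead. In both cases, $u_g$ is also a $P$-barrier on $T_g$. Define $u=u_g$ on $T_g$ for $g\in\Gamma$, and $u=\min\{1,v+\eps\}$ on the set $H$ of all remaining nodes. Note that $t\in H$.

Superharmonicity needs to be checked only at matching nodes $s\in H$. The guarded halves of such a node belong to $\Gamma$. If $s$ is balanced, the mean of $u$ over its halves is at most $\min\{1,\Phi_p(s)+\eps\}\le u(s)$. If $s$ is free, the same bound holds for the value at its guarded half. Its other half lies in $H$, and there we use that $v$ is superharmonic.

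Consider a copy of $P$ in $T$, and let $s$ be its largest node. If $s\notin H$, the copy lies in some $T_g$, $g\in\Gamma$, so it meets $\{u=1\}$. If $s\in H$ and $\Phi_p(s)=1$, then $u(s)=1$. In the remaining case, some guarded half $g=s^\sigma\in\Gamma$ satisfies $w_{p^\sigma}(g)<1$. Then $P_{p^\sigma}$ is non-trivial, and the given copy contains a copy of $P_{p^\sigma}$ in $T_g$, which meets $\{u=1\}$. Hence, $u$ is a $P$-barrier.
\end{proof}

\begin{lem}\label{lem:simulation}
Let $P,T^1,T^2,\dots$ be marked trees with $w(P,T^k)>15/16$ for all $k$. Then $Q(P)\cpl_{10}\bigoplus_kQ(T^k)$.
\end{lem}

\begin{proof}
We claim that whenever $w(P,T)>15/16$, there is a superharmonic $u\colon P\to[0,1]$ with
\begin{equation}\label{eq:claim}
u(\rho_P)\le\tfrac12\qquad\text{and}\qquad Q(P|\{u=1\})\cpl_2Q(T).
\end{equation}
By \eqref{eq:monotone}, the claim applies to every $P_r$, $r\in P$, and we can use a different $T^k$ for each $r$. Lemma~\ref{lem:stopping} with $\theta=1/2$ then gives the result. To prove the claim, assume that $\rho_P=[0,1)$, and put $\eta=w(P,T)-15/16$.

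\smallskip\noindent\textit{Step 1: a weighted copy of $P$.}
For each $p\in P$, we construct a finite set $F_p$ of pairwise disjoint nodes of $T$ and weights $\mu_p\colon F_p\to(0,1]$ with total mass $a_p\le1$. At the root, we take the single node $\rho_T$ with weight $1$. Let $p$ be inner. For each $t\in F_p$, Lemma~\ref{lem:matching} provides a $t$-admissible set $M_{p,t}$ of nodes matching $p$ with
\[
\sum_{s\in M_{p,t}}\omega_t(s)\Phi_p(s)\ge w_p(t)-\eta|p|/2 .
\]
Put $M_p=\bigcup_{t\in F_p}M_{p,t}$ and $\nu_p(s)=\mu_p(t)\omega_t(s)$ for $s\in M_{p,t}$. Then define
\[
F_{p^\pm}=\{s^\pm:s\in M_p\},\qquad\mu_{p^\pm}(s^\pm)=\nu_p(s).
\]
By \eqref{eq:admissible}, $a_{p^+}=a_{p^-}\le a_p$. Consider
\[
d(p)=1-\sum_{t\in F_p}\mu_p(t)w_p(t)+\eta|p|,\qquad p\in P .
\]
We have $d(p)\ge1-a_p\ge0$ and $d(\rho_P)=1/16$. Furthermore,
\[
1-\sum_{s\in M_p}\nu_p(s)\Phi_p(s)+\eta|p|/2\le d(p)
\]
for inner $p$. By the definition of $\Phi_p$, this implies that $d$ is superharmonic. Let $u=\min\{1,8d\}$ and $P'=P|\{u=1\}$. Then $u(\rho_P)=1/2$. Every inner node $p$ of $P'$ satisfies $d(p)<1/8$, and $d(p^\pm)\le2d(p)$. Hence,
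\begin{equation}\label{eq:mass}
1-a_p\le\tfrac14,\qquad p\in P' .
\end{equation}

\smallskip\noindent\textit{Step 2: the operator $U\colon Q(P')\to Q(T)$.}
Put $z_p=\sum_{t\in F_p}\mu_p(t)e_t$ and, for inner $p$, $z'_p=\sum_{s\in M_p}\nu_p(s)e_s$. The nodes in $M_p$ match $p$, so $z'_p=z_{p^+}=z_{p^-}$ if $p$ is free, and $z'_p=\frac12(z_{p^+}+z_{p^-})$ if $p$ is balanced. Define
\[
x_p=z_p+\sum_{r\in P,\ r\supsetneq p}(z_r-z'_r).
\]
Since $x_{p^\pm}-x_p=z_{p^\pm}-z'_p$, this is a $P$-martingale. By \eqref{eq:admissible}, $\|z_r-z'_r\|\le a_r-a_{r^\pm}$. These bounds telescope, giving $\|x_p-z_p\|\le1-a_p$ and $\|x_p\|\le1$. Thus, $Ue_p=x_p$, $p\in P'$, defines a contraction.

\smallskip\noindent\textit{Step 3: the operator $V\colon Q(T)\to Q(P')$.}
For $t\in T$, the nodes $p\in P'$ such that $t$ is contained in a member of $F_p$ form a non-empty finite chain. Let $\pi(t)$ be the smallest of them. Then $\pi(t)=p$ for $p\in P'$ and $t\in F_p$.

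Let $t$ be an inner node of $T$ and $p=\pi(t)$. If $p$ is inner in $P'$ and $t\in M_p$, then $t$ matches $p$ and $\pi(t^\pm)=p^\pm$. Otherwise, $\pi(t^\pm)=p$. Indeed, if $\pi(t^\sigma)\subsetneq p$, then $p$ is inner in $P'$ and $t^\sigma$ lies in a half of some $s\in M_p$; since $t$ does not lie in that half, $t=s$. Therefore, $Ve_t=e_{\pi(t)}$ defines a contraction.

We have $Vz_p=a_pe_p$ for $p\in P'$, so by \eqref{eq:mass},
\[
\|VUe_p-e_p\|\le\|x_p-z_p\|+(1-a_p)\le\tfrac12 .
\]
Thus, $\|VU-\mathrm{id}\|\le1/2$, which proves \eqref{eq:claim}.
\end{proof}

The next two lemmas compare $Q(T)$ with the spaces coming from its profile. Both use the first assertion of Proposition~\ref{pro:wqo}, whose proof is independent of this section.

\begin{lem}\label{lem:upper}
For every infinite marked tree $T$, there is a sequence $(P^n)$ in $\cP(T)$ such that $Q(T)\oplus\ell^1\cpl\bigoplus_nQ(P^n)$.
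\end{lem}

\begin{proof}
There are non-trivial trees $O_1,\dots,O_m$, $m\ge0$, such that a marked tree belongs to $\cP(T)$ if and only if it contains no copy of any $O_i$. Call a tree $S$ \emph{sparse} if $w(O_i,S_t)\le15/16$ for all $i$ and all $t\in S$. Let $B$ be the set of $t\in T$ for which $T_t$ is not sparse, and let $C$ be the set of maximal nodes of $T\setminus B$. Then $B$ is the set of inner nodes of $T|C$. We treat $T|C$ and the trees $T_c$, $c\in C$, separately.

Let $S$ be sparse. Apply Lemma~\ref{lem:stopping} with $\theta=31/32$, taking for $u_r$ an $O_1$-barrier on $S_r$. The resulting pieces contain no copy of $O_1$, since $u_r<1$ at their inner nodes. They are sparse by \eqref{eq:monotone}. Decompose each of them in the same way using $O_2$, and so on. After $m$ steps, we find that $Q(S)$ is $65^m$-complemented in a countable $\ell^1$-sum of spaces $Q(P)$, where no $P$ contains a copy of any $O_i$. All these trees $P$ belong to $\cP(T)$. This applies to $S=T_c$ for every $c\in C$.

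Next, we show that $Q(T|C)\cpl\ell^1$. Since $O_i\notin\cP(T)$ for all $i$, the set $B$ does not contain infinitely many pairwise disjoint nodes. It follows that only finitely many nodes have both halves in $B$. Otherwise, Ramsey's theorem would give a chain $t_1\supsetneq t_2\supsetneq\cdots$ of such nodes, and the halves of $t_k$ not containing $t_{k+1}$ would be pairwise disjoint. Cut $T|C$ at a sufficiently deep level by Lemma~\ref{lem:cut}. This leaves a finite tree and finitely many trees $S$ in which every inner node has a leaf among its halves.

For such a tree $S$ and $r\in S$, define $u_r$ as follows. If $S_r$ has no balanced node, let $u_r=0$. Otherwise, let $b$ be its largest balanced node. Put $u_r=0$ at one half of $b$ that is a leaf, $u_r=1$ on all nodes contained in the other half, and $u_r=1/2$ elsewhere. Lemma~\ref{lem:stopping} applies with $\theta=1/2$. Each piece has at most one balanced node, so its space is isometric to $\ell^1_1$ or $\ell^1_2$. Hence, $Q(S)\cpl\ell^1$, and so $Q(T|C)\cpl\ell^1$.

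Since $\cP(T)$ contains the trivial tree, whose space is one-dimensional, the result now follows from Lemma~\ref{lem:cut}.
\end{proof}

\begin{lem}\label{lem:lower}
For every infinite marked tree $T$ and every sequence $(P^n)$ in $\cP(T)$, we have $\ell^1\bigl(\bigoplus_nQ(P^n)\bigr)\cpl Q(T)\oplus\ell^1$.
\end{lem}

\begin{proof}
Write $\cP(T)$ as a finite union of directed lower sets, and split the sequence accordingly. By \eqref{eq:pel}, if finitely many spaces $Y_j\simeq\ell^1(Y_j)$ satisfy $Y_j\cpl Z$, then so does their sum. We may therefore assume that there are $R^1\preceq R^2\preceq\cdots$ in $\cP(T)$ with $P^n\preceq R^n$.

The sets $B_n=\{t\in T:w(R^n,T_t)>15/16\}$ decrease, and each contains infinitely many pairwise disjoint nodes. Let $H_n$ be the set of $x\in[0,1]$ such that every neighborhood of $x$ contains infinitely many pairwise disjoint members of $B_n$. The sets $H_n$ are non-empty, compact and decreasing, so they have a common point $x$. We can now choose pairwise disjoint nodes $t_k\in B_k$ recursively, each at a positive distance from $x$.

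For each $n$, we have $w(P^n,T_{t_k})>15/16$ for all $k\ge n$. Choose pairwise disjoint infinite sets $A_{n,j}\subset\{k:k\ge n\}$, $n,j\in\N$. Applying Lemma~\ref{lem:simulation} to $P^n$ and $(T_{t_k})_{k\in A_{n,j}}$, and then Lemma~\ref{lem:cut}, we obtain
\[
\ell^1\Bigl(\bigoplus_nQ(P^n)\Bigr)\cpl_{10}\bigoplus_kQ(T_{t_k})\cpl_6Q(T)\oplus\ell^1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:profile}]
Take $(P^n)$ from Lemma~\ref{lem:upper}, and put $Y=\ell^1(\bigoplus_nQ(P^n))$. Then $Q(T)\oplus\ell^1\cpl Y$, and $Y\cpl Q(T)\oplus\ell^1$ by Lemma~\ref{lem:lower}. By \eqref{eq:pel}, $Q(T)\oplus\ell^1\simeq Y\simeq\ell^1(Y)$. For the second assertion, apply Lemma~\ref{lem:upper} to $S$ and Lemma~\ref{lem:lower} to $T$.
\end{proof}

\section{Marked trees are better-quasi-ordered}\label{sec:bqo}

For infinite $A\subset\N$, let $[A]^\infty$ be the set of infinite subsets of $A$, with the product topology. For $M\in[A]^\infty$, put $M'=M\setminus\{\min M\}$. A \emph{bad array} in a quasi-order is a locally constant map $f$ on some $[A]^\infty$ such that $f(M)\not\le f(M')$ for all $M$. A quasi-order without bad arrays is a \emph{better-quasi-order}. Considering maps that depend only on $\min M$, we see that it is a well-quasi-order. We use two standard facts.

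\begin{enumerate}[(a)]
\item The Galvin--Prikry theorem~\cite{GP}: every finite Borel coloring of $[A]^\infty$ is constant on $[B]^\infty$ for some infinite $B\subset A$.
\item The minimal bad array lemma (\cite{Si}, see also~\cite{FPS}): let $<'$ be a well-founded strict partial order contained in $\le$. If there is a bad array, then there is a bad array $f$ on some $[A]^\infty$ such that no bad array $g$ on $[B]^\infty$, $B\subset A$, satisfies $g(M)<'f(M)$ for all $M\in[B]^\infty$.
\end{enumerate}

The following lemma is a case of K\v{r}\'{\i}\v{z}'s theorem on structured trees~\cite{Kr}. Since our embeddings must distinguish left from right, we include a direct proof, following the method of Nash-Williams~\cite{NW}.

\begin{lem}\label{lem:bqo}
The marked trees are better-quasi-ordered by $\preceq$.
\end{lem}

\begin{proof}
Let $N\subset S$ and $N'\subset T$ be sets of inner nodes with the following property.
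\begin{quote}
$(*)$ For all $s\in N$ and $t\in N'$, there is a node $r\in T_t$ matching $s$ such that, for each sign $\sigma$, either $(s^\sigma,r^\sigma)\in N\times N'$ or $S_{s^\sigma}\preceq T_{r^\sigma}$.
\end{quote}
Then $S_s\preceq T_t$ for all $s\in N$ and $t\in N'$: send $s$ to $r$ and continue recursively in both halves.

The \emph{label} of $s\in N$ relative to $N$ is the triple $(\text{mark of }s,a^+,a^-)$, where $a^\sigma$ is the symbol $\star$ if $s^\sigma\in N$, and $a^\sigma=S_{s^\sigma}$ otherwise. We order labels coordinatewise. Trees are compared by $\preceq$, while the two marks and $\star$ are comparable only to themselves.

Write $S\prec T$ if $S\preceq T$ and $T\not\preceq S$. Call $T$ \emph{tame} if there are no nodes $t_1\supset t_2\supset\cdots$ with $T_{t_{k+1}}\prec T_{t_k}$ for all $k$. If $T$ is tame, then so is every $T_t$.

\smallskip\noindent\textit{Step 1: tame trees are better-quasi-ordered.}
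For a non-trivial tree $T$, let $N_T=\{t\in T:T\preceq T_t\}$. This is a set of inner nodes containing the root. By the labels of $T$ we mean those relative to $N_T$. We claim that if $S$ and $T$ are non-trivial and every label of $S$ is dominated by a label of $T$, then $S\preceq T$.

Let $s\in N_S$ and $t\in N_T$, and choose $b\in N_T$ whose label dominates that of $s$. Let $r$ be the image of $b$ under a map witnessing $T\preceq T_t$. Then $r$ matches $s$, and $T_{b^\sigma}\preceq T_{r^\sigma}$. If $s^\sigma\in N_S$, then $b^\sigma\in N_T$, and hence $r^\sigma\in N_T$. Otherwise, $S_{s^\sigma}\preceq T_{b^\sigma}\preceq T_{r^\sigma}$. Thus, $(*)$ holds, and the claim follows.

On tame trees, define $S<'T$ if $S\prec T$ and $S=T_t$ for some $t$. This is a well-founded strict partial order. Suppose that there is a bad array of tame trees, and take $f$ as in (b). No $f(M)$ is trivial. By the claim, some label $g(M)$ of $f(M)$ is not dominated by any label of $f(M')$. Choosing it as a function of the pair $(f(M),f(M'))$, we obtain a bad array $g$ of labels. By (a), we may assume that the mark and the positions of $\star$ in $g(M)$ do not depend on $M$, and that $g(M)\le g(M')$ always fails in the same coordinate $\sigma$. This coordinate is a bad array of tame trees with $a^\sigma(M)<'f(M)$ for all $M$, a contradiction.

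\smallskip\noindent\textit{Step 2: every tree is tame.}
Suppose that $T$ is not tame, and let $N=\{t:T_t\text{ is not tame}\}$. The labels relative to $N$ involve only tame trees, so by Step~1 they are well-quasi-ordered. For $t\in N$, let $\Lambda(t)$ be the lower set generated by the labels of the nodes in $N\cap T_t$. Choose $t_0\in N$ with $\Lambda(t_0)$ minimal, and put $N_0=N\cap T_{t_0}$. Then $\Lambda(t)=\Lambda(t_0)$ for all $t\in N_0$. Thus, for all $s,t\in N_0$, the label of $s$ is dominated by the label of some $r\in N_0\cap T_t$. By $(*)$, $T_s\preceq T_t$ for all $s,t\in N_0$. This is a contradiction, since a sequence of nodes witnessing that $T_{t_0}$ is not tame lies in $N_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:wqo}]
The first assertion follows from Lemma~\ref{lem:bqo}. Suppose that $\cP_1,\cP_2,\dots$ are lower sets with $\cP_i\not\subset\cP_j$ for all $i<j$, and choose $P^{ij}\in\cP_i\setminus\cP_j$. Then $P^{ij}\not\preceq P^{jk}$ for $i<j<k$, so $\{i<j<\cdots\}\mapsto P^{ij}$ is a bad array. This contradiction proves the second assertion.

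The marked trees with root $[0,1)$ can be coded by a closed subset of $\{0,1,2,3\}^\cD$. On this set, $\preceq$ is analytic, since it asserts the existence of a map $\phi\in\cD^\cD$ satisfying a Borel condition. Hence, $\prec$ is a well-founded $\boldsymbol\Sigma^1_2$ relation. By the theorems of Shoenfield and Kunen--Martin, every well-founded $\boldsymbol\Sigma^1_2$ relation on a Polish space has rank less than $\omega_2$ (see \cite[Sections~31 and~38]{Ke}). Two trees of the same rank are either equivalent or incomparable under $\preceq$. Each rank therefore contains only finitely many equivalence classes, and there are at most $\aleph_1$ classes in total. Since a lower set is determined by finitely many excluded classes, there are at most $\aleph_1$ lower sets.
\end{proof}

\section{Uncountably many types occur}\label{sec:uncountable}

We distinguish spaces by the presence of a complemented copy of Lindenstrauss's space $\kappa(L^1)$. The following lemma uses an extension and lifting argument in the spirit of \cite{Li} and~\cite{KP}.

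\begin{lem}\label{lem:rnp}
If $Y$ is separable and has the Radon--Nikod\'ym property, then $\kappa(L^1)\not\cpl\kappa(Y)$.
\end{lem}

\begin{proof}
Choose surjections $q_0\colon\ell^1\to L^1$ and $q\colon\ell^1\to Y$ with kernels $D\simeq\kappa(L^1)$ and $K\simeq\kappa(Y)$. Suppose that $U\colon D\to K$ and $V\colon K\to D$ satisfy $VU=\mathrm{id}$. The space $D^\perp\simeq L^\infty$ is injective, so the restriction map $\ell^\infty\to D^*$ has a bounded linear right inverse. Regard $U$ as an operator into $\ell^1=c_0^*$. Then $U^*|_{c_0}$ lifts to an operator $c_0\to\ell^\infty$, and its transpose is an extension $\widetilde U\colon\ell^1\to\ell^1$ of $U$.

Since $q\widetilde U$ vanishes on $D$, we have $q\widetilde U=Rq_0$ for some $R\colon L^1\to Y$. By the Lewis--Stegall theorem~\cite{LS}, every operator from $L^1$ into a space with the Radon--Nikod\'ym property factors through $\ell^1$. Hence, $R=q\widetilde R$ for some $\widetilde R\colon L^1\to\ell^1$. The operator $\widetilde U-\widetilde Rq_0$ extends $U$ and takes values in $K$, so $V(\widetilde U-\widetilde Rq_0)$ is a projection of $\ell^1$ onto $D$. Its kernel is a copy of $L^1$ in $\ell^1$, which is impossible.
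\end{proof}

The trees below are analogues of the countably branching diamond graphs of ordinal height, which Basset~\cite{Ba} used to obtain uncountably many Lipschitz-free spaces.

\begin{proof}[Proof of Proposition~\ref{pro:uncountable}]
Let $\tau$ be a tree on $\N$, that is, a set of finite sequences closed under taking initial segments. For $n\ge1$, put $\tau_n=\{a:(n)^\frown a\in\tau\}$. We define a marked tree $T(\tau)$ with root $[0,1)$. If $\tau$ is empty, then $T(\tau)$ is trivial. Otherwise:
\begin{itemize}
\item the nodes $v_n=[1-2^{-n},1)$, $n\ge0$, are free, and $v_0^+$ is a leaf;
\item for $n\ge1$, the node $v_n^+$ is balanced, and the subtree at each of its halves is $T(\tau_n)$.
\end{itemize}
This recursion decides the status of any given interval in finitely many steps, even if $\tau$ has an infinite branch. Thus, the set $\cA(\tau)$ of free nodes depends continuously on $\tau$. The measure $m(\tau)$ of the set not covered by leaves satisfies $m(\tau)\le\frac12\sup_nm(\tau_n)$ for all $\tau$, so it is always zero. For non-empty $\tau$, we conclude that $|\limsup(\cA(\tau))|=0$ and, by Lemma~\ref{lem:kernel}, that $X_{\cA(\tau)}\simeq K(T(\tau))$. We claim that
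\begin{equation}\label{eq:wf}
\kappa(L^1)\cpl X_{\cA(\tau)}\iff\tau\text{ has an infinite branch}.
\end{equation}

Applying Lemma~\ref{lem:cut} first at the nodes $v_n^+$ and then at their halves, we obtain
\[
Q(T(\tau))\cpl\ell^1\oplus\bigoplus_{n\ge1}\bigl(Q(T(\tau_n))\oplus Q(T(\tau_n))\bigr).
\]
The Radon--Nikod\'ym property passes to $\ell^1$-sums and to subspaces. By induction on the rank, $Q(T(\tau))$ therefore has this property whenever $\tau$ is well-founded. Lemma~\ref{lem:rnp} gives one implication in \eqref{eq:wf}.

Conversely, let $(n_1,n_2,\dots)$ be a branch of $\tau$. We define nodes $t_I$, $I\in\cD$, starting with $t_{[0,1)}=[0,1)$. For $I\in\cD^k$, let $t_{I^\pm}$ be the halves of the node that plays the role of $v_{n_{k+1}}^+$ in the subtree at $t_I$. Then $e_{t_I}=\frac12(e_{t_{I^+}}+e_{t_{I^-}})$, so $\chi_I/|I|\mapsto e_{t_I}$ defines a contraction $L^1\to Q(T(\tau))$. A contractive left inverse is given by $e_t\mapsto\chi_I/|I|$, where $I$ is the smallest interval with $t\subset t_I$. Thus, $L^1\cpl Q(T(\tau))$, and \eqref{eq:wf} follows from \eqref{eq:kappa}.

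For every open $W\subset L^1$, the set $\{\tau:X_{\cA(\tau)}\cap W\ne\emptyset\}$ is open. Hence, $\tau\mapsto X_{\cA(\tau)}$ is Borel with respect to the Effros structure. Since isomorphism is an analytic relation~\cite{Bo}, each set $\{\tau:X_{\cA(\tau)}\simeq X_{\cA(\tau')}\}$ is analytic. If the well-founded trees gave only countably many isomorphic types, then by \eqref{eq:wf} they would form a countable union of such sets. But the set of well-founded trees on $\N$ is not analytic \cite[Section~27]{Ke}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} E.~Basset. On the weak-fragmentability index of some Lipschitz-free spaces. arXiv:2404.00174.

\bibitem{BP} C.~Bessaga and A.~Pe{\l}czy\'nski. Spaces of continuous functions IV. \emph{Studia Math.}, 19:53--62, 1960.

\bibitem{Bo} B.~Bossard. A coding of separable Banach spaces. Analytic and coanalytic families of Banach spaces. \emph{Fund. Math.}, 172:117--152, 2002.

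\bibitem{DKO} S.~J. Dilworth, D.~Kutzarova, and M.~I. Ostrovskii. Lipschitz-free spaces on finite metric spaces. \emph{Canad. J. Math.}, 72:774--804, 2020.

\bibitem{DKOS} S.~J. Dilworth, D.~Kutzarova, M.~I. Ostrovskii, and T.~Speckhofer. Quotients of $L_1$ by subsequences of the Haar system have cotype~2. arXiv:2609.31542.

\bibitem{FPS} A.~Freund, F.~Pakhomov, and G.~Sold\`a. The logical strength of minimal bad arrays. arXiv:2304.00278.

\bibitem{GP} F.~Galvin and K.~Prikry. Borel sets and Ramsey's theorem. \emph{J. Symbolic Logic}, 38:193--198, 1973.

\bibitem{GG} J.~L.~B. Gamlen and R.~J. Gaudet. On subsequences of the Haar system in $L_p[0,1]$ $(1<p<\infty)$. \emph{Israel J. Math.}, 15:404--413, 1973.

\bibitem{KP} N.~J. Kalton and A.~Pe{\l}czy\'nski. Kernels of surjections from $\mathcal{L}_1$-spaces with an application to Sidon sets. \emph{Math. Ann.}, 309:135--158, 1997.

\bibitem{Ke} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, New York, 1995.

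\bibitem{Kr} I.~K\v{r}\'{\i}\v{z}. Proving a witness lemma in better-quasiordering theory: the method of `extensions'. \emph{Math. Proc. Cambridge Philos. Soc.}, 106:253--262, 1989.

\bibitem{La} R.~Laver. On Fra\"{\i}ss\'e's order type conjecture. \emph{Ann. of Math. (2)}, 93:89--111, 1971.

\bibitem{LS} D.~R. Lewis and C.~Stegall. Banach spaces whose duals are isomorphic to $\ell_1(\Gamma)$. \emph{J. Funct. Anal.}, 12:177--187, 1973.

\bibitem{Li} J.~Lindenstrauss. On a certain subspace of $\ell_1$. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 12:539--542, 1964.

\bibitem{LR} J.~Lindenstrauss and H.~P. Rosenthal. Automorphisms in $c_0$, $\ell_1$ and $m$. \emph{Israel J. Math.}, 7:227--239, 1969.

\bibitem{Mu} P.~F.~X. M\"uller. On subsequences of the Haar basis in $H^1(\delta)$ and isomorphism between $H^1$-spaces. \emph{Studia Math.}, 85:73--90, 1987.

\bibitem{NW} C.~St. J.~A. Nash-Williams. On well-quasi-ordering infinite trees. \emph{Proc. Cambridge Philos. Soc.}, 61:697--720, 1965.

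\bibitem{Pe} A.~Pe{\l}czy\'nski. Projections in certain Banach spaces. \emph{Studia Math.}, 19:209--228, 1960.

\bibitem{Ph} J.~Pham. The Dunford--Pettis property and complemented Hilbert subspaces of Sobolev martingale spaces. arXiv:2611.29017.

\bibitem{Si} S.~G. Simpson. Bqo theory and Fra\"{\i}ss\'e's conjecture. Chapter~9 in R.~Mansfield and G.~Weitkamp, \emph{Recursive Aspects of Descriptive Set Theory}. Oxford University Press, New York, 1985.

\bibitem{Sp} T.~Speckhofer. Subspaces of $L^1$ spanned by the even and odd levels of the Haar system. arXiv:2609.16735.

\end{thebibliography}

\end{document}
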